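\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\vs}{v^\star}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle_Q}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\title{Bayesian Consistency and Optimal Rates for Flows\\ Observed Through a Single Passive Scalar}
\author{Claude}
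\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solute diffuses in an unknown steady incompressible flow $v$ on the two-torus, and its concentration is measured with Gaussian noise at $N$ random points of space-time. Borggaard, Glatt-Holtz and Krometis proved that the posterior for $v$ is consistent given two transversal initial conditions and a tail condition, which they verified for priors of bounded support and conjectured for a class of Gaussian priors. We show that one initial condition is enough, and that a fixed Whittle--Mat\'ern prior then needs no tail hypothesis. For an explicit initial condition, and for a generic one, the posterior is almost surely consistent at every flow in the parameter space. It contracts at the minimax rate when the smoothness of the prior matches that of the flow. For an arbitrary nonconstant initial condition the same holds on an open dense set of flows. We also determine what survives for arbitrary priors. The stream function is still recovered in measure, but consistency can fail in every Sobolev norm, even for Gaussian priors of full support.
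\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the recovery of a fluid flow from measurements of a dye that it carries. The model is the advection-diffusion equation on $\T=\R^2/\Z^2$,
\begin{equation}\label{eq:ad}
\partial_t\theta=\kappa\Delta\theta-v\cdot\nabla\theta,\qquad \theta(0)=\theta_0,
\end{equation}
in which
\begin{itemize}
\item $\theta$ is the concentration of the dye, whose initial value $\theta_0$ is chosen by the experimenter;
\item $v$ is the unknown flow, which is steady, divergence-free and of Sobolev regularity $m>1$;
\item $\kappa>0$ is a known diffusivity.
\end{itemize}
One measures $\theta$, with noise, at $N$ random points of $(0,T)\times\T$, possibly for several choices of $\theta_0$. A prior $\mu_0$ on the space $H$ of flows then yields a posterior $\mu^N$. We ask whether, and how fast, $\mu^N$ concentrates at the flow $\vs$ that produced the data.

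Borggaard, Glatt-Holtz and Krometis \cite[Theorem 3.2]{BGK} proved that $\mu^N\rightharpoonup\delta_{\vs}$ almost surely. They assume that $\vs$ lies in the support of the prior in a smaller space $V$, of regularity $m^\star>m$, and they make two further assumptions. The first is that two experiments are run, with
\begin{equation}\label{eq:jac}
J_0:=\nabla^\perp\theta_0^{(1)}\cdot\nabla\theta_0^{(2)}\neq0\quad\text{almost everywhere.}
\end{equation}
The second is the tail condition
\begin{equation}\label{eq:tail}
\lim_{R\to\infty}\ \sup_N\ \mu^N(\|v\|_V>R)=0\quad\text{almost surely.}
\end{equation}
Condition \eqref{eq:tail} is a hypothesis on the posteriors themselves. It is verified in \cite{BGK} for priors with bounded support in $V$, and is conjectured there to hold for a class of Gaussian priors. The case of one initial condition and the rate of convergence are left open.

We obtain the following improvements.
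\begin{enumerate}
\item \emph{One experiment and a Gaussian prior suffice.} For an explicit $\theta_0$, and for a generic one, every Whittle--Mat\'ern prior on $H$ is consistent at \emph{every} $\vs\in H$. If the prior lives on $V$ and $\vs\in V$, then \eqref{eq:tail} holds. For an arbitrary nonconstant $\theta_0$, and so for every pair satisfying \eqref{eq:jac}, this is true for an open dense set of $\vs$.
\item \emph{The rate is optimal.} In these cases a flow of regularity $\beta$ is recovered in $H^s$, $0\le s<\beta$, at the rate $N^{-(\beta-s)/(2\beta+6)}$ by a prior of matching smoothness. No estimator does better.
\item \emph{The tail condition cannot simply be deleted.} Without \eqref{eq:tail} the theorem of \cite{BGK} is false, even for Gaussian priors of full support. However, every prior with $\vs$ in its support recovers the stream function in measure, wherever the gradients of the scalar span the plane.
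\end{enumerate}
Remark~\ref{rmk:scope} describes the exceptional cases in which we do not settle \eqref{eq:tail}.

We know of no later consistency theorem for this model, but the general theory has advanced considerably. Following Vollmer \cite{Vol} and Monard, Nickl and Paternain \cite{MNP}, one usually combines contraction for the regression function with a stability estimate that is valid on bounded sets of parameters; see the monograph \cite{Nic}. Evolution equations are treated in \cite{Kek,NT,NPR,CN,PSZ}. In this approach the posterior is kept in a bounded set by shrinking the Gaussian prior as $N$ grows, so it does not decide \eqref{eq:tail} for a fixed prior. Koers, Szab\'o and van der Vaart \cite{KSV} obtain optimal rates for several equations by placing the Gaussian prior on a linear transform of the solution. Here the prior is placed on the flow and does not depend on $N$.

On the deterministic side, families of solutions with spanning gradients are a familiar tool for inverse problems with interior data \cite{BU}. Burman, Gillissen and Oksanen \cite{BGO} prove conditional stability from one scalar when the flow solves the Navier--Stokes equations between walls. That one autonomous field is constrained by many snapshots is used in other settings in \cite{BY,NM}, and the benefit of a rough initial condition was observed for McKean--Vlasov equations in \cite{NPR}. Our statistical arguments use the testing method of Schwartz \cite{Sch}, with tests built from linear statistics as in \cite{GN11,Ray}, and Gaussian estimates of the kind developed in \cite{vdVvZ}. The main new ingredients are stability estimates that require no bound on the flow, and the analysis of a single experiment.

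Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:main} states the results. The stability estimates are proved in Section~\ref{sec:inverse} and the testing lemma in Section~\ref{sec:scalar}. They are combined in Section~\ref{sec:conv}. Section~\ref{sec:single} treats a single experiment, and Section~\ref{sec:sharp} contains the lower bound and the counterexample. Estimates for the forward problem are collected in Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

This section introduces the function spaces, the properties of \eqref{eq:ad} that we need, and the statistical model.

\subsection{Spaces of Flows}

We write $H^s$ for the Sobolev spaces on $\T$, $\dot H^s$ for their mean-zero subspaces, and $\bH^s$ for the real, mean-zero, divergence-free vector fields in $H^s$. Throughout,
\[
m>1,\qquad H=\bH^m,\qquad 0<\gamma<\min\{1,m-1\}.
\]
Each $v\in H$ equals $\nabla^\perp\psi_v=(-\partial_2\psi_v,\partial_1\psi_v)$ for a unique mean-zero stream function $\psi_v\in C^1$. The norm of $L^2(\T)$ is $\|\cdot\|$, and $P_K$ is the projection onto the Fourier modes $|k|\le K$. On $Q=(0,T)\times\T$, the symbols $\ip{\cdot}{\cdot}$ and $\|\cdot\|_Q$ refer to $L^2$ of the uniform probability measure.

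\subsection{The Advection-Diffusion Semigroup}

Let $L_v=\kappa\Delta-v\cdot\nabla$. Its transpose is $L_{-v}$. The following facts are standard; see Appendix~\ref{sec:app}.

\begin{Prop}[Properties of solutions]\label{prop:pde}
Let $v\in\bH^{1+\gamma}$, $\theta_0\in H^{1+\gamma}$ and $\theta(t)=e^{tL_v}\theta_0$.
\begin{itemize}
\item[(i)] The mean is conserved, $\|\theta(t)\|_\infty\le\|\theta_0\|_\infty$, and $\frac{d}{dt}\|\theta\|^2=-2\kappa\|\nabla\theta\|^2$.
\item[(ii)] For $0\le s\le1+\gamma$ the operator $L_v$, with domain $H^{s+2}$, generates an analytic semigroup on $H^s$. For $0<t\le T$ and $0\le s\le s'\le3+\gamma$,
\begin{equation}\label{eq:smooth}
\|e^{tL_v}g\|_{H^{s'}}\le Ct^{-(s'-s)/2}\|g\|_{H^s},\qquad
\|\nabla e^{tL_v}g\|_\infty\le Ct^{-3/4}\|g\|_{L^4},
\end{equation}
uniformly for $v$ in bounded sets. The map $t\mapsto\theta(t)\in C^2$ is analytic on $(0,\infty)$. For each $t>0$, the map $(v,\theta_0)\mapsto\theta(t)\in C^1$ is continuous.
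\item[(iii)] A classical solution of $\partial_th=L_vh$ on $Q$ that vanishes on $(0,T)\times O$, with $O$ open and nonempty, vanishes on $Q$.
\end{itemize}
\end{Prop}

\subsection{Designs, Data and Posterior}

A \emph{design} is a list of $p\ge1$ initial conditions $\theta_0^{(1)},\dots,\theta_0^{(p)}\in\dot H^m$. Nothing is lost by removing their means. Let $\Theta_v=(\theta_v^{(1)},\dots,\theta_v^{(p)})$ be the corresponding solutions of \eqref{eq:ad}. A subscript $\star$ refers to the true flow $\vs\in H$, and we put
\[
u_v=\Theta_v-\Theta_\star,\qquad d(v)=\|u_v\|_Q .
\]
By the maximum principle, $u_v$ is bounded uniformly in $v\in H$. The next lemma is proved in Appendix~\ref{sec:app}.

\begin{Lem}[Forward estimates]\label{lem:forward}
For all $v,v'\in H$ we have $\|\Theta_v-\Theta_{v'}\|_Q\le C\|v-v'\|$. If $\|v\|_H,\|v'\|_H\le R$, then also
\begin{equation}\label{eq:fwd}
\|\Theta_v-\Theta_{v'}\|_Q\le C_R\|v-v'\|_{H^{-2}}.
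\end{equation}
\end{Lem}

The data are the pairs $(X_j,Y_j)$, where $Y_j=\Theta_\star(X_j)+\eta_j$. The $X_j$ are uniform on $Q$, the $\eta_j$ have law $N(0,\sigma^2I_p)$, and all are independent. We write $\Pb_v$ for the law of the data when the flow is $v$. For a Borel prior $\mu_0$ on $H$, the posterior is
\begin{equation}\label{eq:post}
\mu^N(dv)=\frac{e^{\ell_N(v)}\mu_0(dv)}{Z_N},\qquad
\ell_N(v)=\frac1{\sigma^2}\sum_{j=1}^N\Big(\eta_j\cdot u_v(X_j)-\tfrac12|u_v(X_j)|^2\Big).
\end{equation}
Here $Z_N$ is the normalizing constant and $e^{\ell_N(v)}$ is the likelihood ratio of $\Pb_v$ to $\Pb_\star$. For $p=2$ this is the model of \cite{BGK}.\footnote{There the two components of $Y_j$ are counted separately. One extra scalar observation changes posterior probabilities by a factor of at most $e^{C(1+|\eta_{N+1}|)}=N^{o(1)}$, which the bound in Lemma~\ref{lem:test} absorbs.}

\section{Statement of the Main Results}\label{sec:main}

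The flow acts on the scalar only through $v\cdot\nabla\theta$. Since it is steady, gradients at different times are as useful as gradients from different experiments.

\begin{Def}[Resolved set]
The \emph{resolved set} $U$ of a design and a flow $\vs$ is the set of $x\in\T$ at which the vectors $\nabla\theta_\star^{(l)}(t,x)$, $0<t\le T$, $1\le l\le p$, span $\R^2$.
\end{Def}

The set $U$ is open and can only grow when an experiment is added. By analyticity in time it does not depend on $T$. Letting $t\to0$ shows that $J_0=0$ almost everywhere outside $U$, so \eqref{eq:jac} implies that $U$ has full measure. The flows that cannot be distinguished from $\vs$ form the affine space
\[
\mathcal Z=\{v\in H: d(v)=0\}=\vs+\{w\in H: w\cdot\nabla\theta^{(l)}_\star\equiv0\text{ for all }l\}.
\]
In particular $\mathcal Z=\{\vs\}$ when $U$ is dense.

\begin{Thm}[One experiment suffices]\label{thm:single}
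Let $p=1$.
\begin{itemize}
\item[(i)] The set of $\theta_0\in\dot H^m$ such that $U=\T$ for every $\vs\in H$ is a dense $G_\delta$. It contains
\begin{equation}\label{eq:lac}
\theta_0^\sharp(x)=\sum_{j\ge1}n_j^{-m-1/4}\,\phi(n_jx),\qquad n_j=2^{j!},
\end{equation}
where $\phi(x)=\sin2\pi x_1+\sin4\pi x_1+\sin6\pi x_2+\sin12\pi x_2$.
\item[(ii)] For every nonzero $\theta_0\in\dot H^m$ and every $\beta\ge m$, the set of $\vs\in\bH^\beta$ with $U=\T$ is open and dense in $\bH^\beta$.
\item[(iii)] Let $\theta_0$ be real analytic and not a function of a single variable $k\cdot x$, $k\in\Z^2$. Then, for every $\vs\in H$, either $U$ is dense or $\theta_0$ is an eigenfunction of $L_\star$. In the second case $\mathcal Z=\vs+\{w\in H:w\cdot\nabla\theta_0=0\}$.
\end{itemize}
\end{Thm}

\begin{Def}[Mat\'ern priors]
For $\alpha>m$, an \emph{$\alpha$-regular Mat\'ern prior} is a centered Gaussian measure on $H$ whose Cameron--Martin space is $\bH^{\alpha+1}$, with any equivalent norm.
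\end{Def}

Such a prior gives full mass to $\bH^s$ exactly when $s<\alpha$. The basic example is the law of
\begin{equation}\label{eq:KL}
\sum_{k\in\Z^2\setminus\{0\}}|k|^{-\alpha-1}\xi_ke_k,
\end{equation}
where $(e_k)$ is the real orthonormal Fourier basis of $\bH^0$ and the $\xi_k$ are independent standard normal variables.

\begin{Thm}[Contraction for Gaussian priors]\label{thm:gauss}
Fix any design and an $\alpha$-regular Mat\'ern prior. Let $\vs\in\bH^\beta$ with $m\le\beta\le\alpha$, let $0\le s\le\beta$ with $s<\alpha$, and let $\zeta\in C_c^\infty(U)$. There is a bounded deterministic sequence $M_N$, tending to zero if $\beta<\alpha$, such that
\begin{equation}\label{eq:rate}
\mu^N\Big(\|\zeta\,(v-\vs)\|_{H^s}>M_N\,N^{-\frac{\beta-s}{2\alpha+6}}\Big)\to0\quad\text{almost surely.}
\end{equation}
\end{Thm}

When $U=\T$ we may take $\zeta=1$. The choice $s=\beta$ then gives the following.

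\begin{Cor}[Consistency and the tail condition]\label{cor:main}
Let $V=\bH^{m^\star}$ with $m^\star\ge m$, and let $\mu_0$ be any Mat\'ern prior with $\mu_0(V)=1$. If $\vs\in V$ and $U=\T$, then almost surely $\mu^N\rightharpoonup\delta_{\vs}$ weakly in $V$, and so \eqref{eq:tail} holds. This applies
\begin{itemize}
\item[(a)] to every $\vs\in V$, if the design contains $\theta_0^\sharp$ or any other member of the dense $G_\delta$ in Theorem~\ref{thm:single}(i);
\item[(b)] to an open dense set of $\vs\in V$, for every nonzero design.
\end{itemize}
\end{Cor}

For general priors we measure the error through the stream function. For open $O\subset\T$ put
\[
\osc_O(v)=\inf_{c\in\R}\int_O\min\{1,|\psi_v-\psi_\star-c|\}\,dx .
\]
Thus $\osc_O(v_n)\to0$ means that $\psi_{v_n}\to\psi_\star$ in measure on $O$, up to additive constants.

\begin{Thm}[Consistency for arbitrary priors]\label{thm:any}
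Fix any design, any $\vs\in H$, and any prior such that $\mu_0(\|v-\vs\|<r)>0$ for all $r>0$. Almost surely, for every $\delta>0$ and every connected component $U_0$ of $U$,
\[
\mu^N(d(v)>\delta)\to0\qquad\text{and}\qquad\mu^N(\osc_{U_0}(v)>\delta)\to0 .
\]
In particular, every weak limit point of $(\mu^N)$ in $H$ is supported in $\mathcal Z$.
\end{Thm}

This contains \cite[Theorem 3.2]{BGK}, because \eqref{eq:jac} gives $\mathcal Z=\{\vs\}$ and \eqref{eq:tail} with $m^\star>m$ makes $(\mu^N)$ tight in $H$. The next result shows that the rate in \eqref{eq:rate} is optimal when $\alpha=\beta$, and that no Sobolev norm can replace $\osc_{U_0}$ in Theorem~\ref{thm:any}.

\begin{Thm}[Sharpness]\label{thm:sharp}
Fix any design, $\beta\ge m$ and $\vs\in\bH^\beta$.
\begin{itemize}
\item[(i)] Let $0\le s<\beta$, $r>0$, and $0\ne\zeta\in C^\infty(\T)$. There is $c>0$ such that, for all large $N$, every estimator $\hat v$ satisfies
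\[
\sup_{\|v-\vs\|_{H^\beta}\le r}\Pb_v\Big(\|\zeta\,(\hat v-v)\|_{H^s}\ge cN^{-\frac{\beta-s}{2\beta+6}}\Big)\ge\frac12 .
\]
\item[(ii)] Suppose that $\vs\neq0$ and $U$ is dense. There is a centered Gaussian prior on $\bH^\beta$, with full support, such that almost surely
\[
\liminf_{N\to\infty}\mu^N(\|v\|_{H^s}\le R)=0\qquad\text{for all }s\in\R,\ R>0 .
\]
\end{itemize}
\end{Thm}

When $U\neq\T$, a quantitative form of \eqref{eq:jac} still gives a global result for smooth flows. The hypothesis below holds for every real analytic pair satisfying \eqref{eq:jac}, by the Weierstrass preparation theorem.

\begin{Prop}[Designs with finite-order degeneracy]\label{prop:loj}
Let $p=2$ and $|J_0|^{-\nu}\in L^1$ for some $\nu>0$. There is $\beta_0=\beta_0(m,\nu)$ with the following property. If $\beta_0\le\beta\le\alpha\le\beta+1$ and $\mu_0$ is an $\alpha$-regular Mat\'ern prior, then for every $\vs\in\bH^\beta$ we have $\mu^N\rightharpoonup\delta_{\vs}$ in $\bH^{m+1}$ almost surely.
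\end{Prop}

\begin{Rmk}[What remains open]\label{rmk:scope}
Corollary~\ref{cor:main} supplies a class of Gaussian priors satisfying \eqref{eq:tail}, and Theorem~\ref{thm:sharp}(ii) shows that the class cannot contain all nondegenerate Gaussians. For a nongeneric pair satisfying \eqref{eq:jac}, there may be a closed nowhere dense set of flows with $U\ne\T$. For these flows we prove \eqref{eq:rate} away from the closed null set $\T\setminus U$. Outside the range of Proposition~\ref{prop:loj}, we do not know whether they satisfy the global bound \eqref{eq:tail}.
\end{Rmk}

\begin{Rmk}[A smooth single experiment]
The exceptions in Theorem~\ref{thm:single}(iii), one-dimensional data and eigenfunctions, are the mechanisms behind the two examples in \cite[Remark 2.6]{BGK}. For analytic data there are thus no others. For instance, $\theta_0=\cos2\pi x_1+\cos4\pi x_2$ is not an eigenfunction of any $L_v$, because at $(0,\frac14)$ we have $\theta_0=0$ and $\nabla\theta_0=0$ while $\Delta\theta_0\neq0$. This one experiment identifies every flow in $H$. By Theorem~\ref{thm:any}, it can replace the pair \eqref{eq:jac} in the theorem of \cite{BGK}.
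\end{Rmk}

We close the section with an outline of the argument. Under a fixed Gaussian prior, the usual testing bounds confine the posterior only to a ball whose radius grows with $N$. Stability estimates whose constants depend on $v$ then lose powers of $N$. We avoid this loss by using the fact that the energy identity does not involve $v$. It places all solutions $\Theta_v$ on one sphere in a Hilbert space, and on a sphere the squared distance to a given point is an affine function. Hence $\nabla u_v$ is controlled by quantities that can be estimated from the data, however large $v$ is. The nonlinear term in the inverse problem can then be absorbed. What remains is a family of linear functionals of $u_v$, and we test these directly.

\section{Continuity of the Inverse Map Without A Priori Bounds}\label{sec:inverse}

This section is deterministic. Constants may depend on $\vs$ and on the design, but never on $v$. For $a\in C_c^\infty((0,T);\R^p)$ put
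\[
f^a_v=\int_0^Ta(t)\cdot\Theta_v(t)\,dt\in C^2(\T),\qquad g^a=f_v^a-f^a_\star,\qquad w=v-\vs .
\]
Then $\|g^a\|\le C\|a\|_{L^2}d(v)$. Letting $a$ approximate point masses shows that the vectors $\nabla f_\star^a(x)$ span $\R^2$ for each $x\in U$. Since $L_vf^a_v=-f_v^{a'}$ and $L_v=L_\star-w\cdot\nabla$, we have
\begin{equation}\label{eq:id}
w\cdot\nabla f^a_v=L_\star g^a+g^{a'},\qquad w\cdot\nabla f^a_\star=L_vg^a+g^{a'} .
\end{equation}

\begin{Lem}[Gradient bound]\label{lem:sphere}
Given finitely many $a_i$, there are a constant $C$ and a bounded function $\Gamma:Q\to\R^p$ such that
\[
\sum_i\|\nabla g^{a_i}\|^2\le Cd(v)^2+\ip{u_v}{\Gamma}\qquad\text{for all }v\in H .
\]
\end{Lem}

\begin{proof}
If $\vartheta\in C^1([0,T])$ and $\vartheta(T)=0$, the energy identity gives
\begin{equation}\label{eq:sphere}
\int_0^T\big(2\kappa\vartheta\|\nabla\Theta_v\|^2-\vartheta'\|\Theta_v\|^2\big)dt=\vartheta(0)\sum_l\|\theta_0^{(l)}\|^2 .
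\end{equation}
Choose $0\le\vartheta\in C_c^\infty((0,T))$ equal to $1$ on the supports of the $a_i$. Subtracting \eqref{eq:sphere} for $\vs$ from \eqref{eq:sphere} for $v$ yields
\[
2\kappa\int_0^T\vartheta\|\nabla u_v\|^2dt=\int_0^T\vartheta'\|u_v\|^2dt+T\ip{u_v}{2\vartheta'\Theta_\star+4\kappa\vartheta\Delta\Theta_\star}.
\]
The left side dominates a positive multiple of $\sum_i\|\nabla g^{a_i}\|^2$. The function paired with $u_v$ is bounded by Proposition~\ref{prop:pde}(ii).
\end{proof}

\subsection{Recovery of the Low Frequencies}

\begin{Prop}\label{prop:low}
Let $\zeta\in C_c^\infty(U)$. There are $C,c_0>0$ such that for every $K\ge1$ there is a family $\mathcal F_K$ of functions $\Phi:Q\to\R^p$ with
\[
|\mathcal F_K|\le e^{CK^2},\qquad\|\Phi\|_Q\le C,\qquad\|\Phi\|_\infty\le CK,
\]
and with the following property. If $\eps\le c_0K^{-2}$, and $v\in H$ satisfies $d(v)^2\le\eps$ and $\ip{u_v}{\Phi}\le\eps$ for all $\Phi\in\mathcal F_K$, then
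\[
\|\zeta w\|\le CK^2\eps+2\|(I-P_K)(\zeta w)\| .
\]
\end{Prop}

\begin{proof}
By compactness there are finitely many $a_i$ such that $G=\sum_i\nabla f_\star^{a_i}\otimes\nabla f_\star^{a_i}$ is invertible on $\supp\zeta$. Approximating $G^{-1}\nabla f_\star^{a_i}$ uniformly, we find smooth vector fields $b_i$ such that $\sum_ib_i\otimes\nabla f_\star^{a_i}$ is within $1/8$ of the identity on $\supp\zeta$, in operator norm.

Let $\varphi=P_K\varphi$ be a real vector field with $\|\varphi\|=1$, and put $h_i=\zeta\,b_i\cdot\varphi$. By \eqref{eq:id},
\[
\sum_i\int h_i\,w\cdot\nabla f_\star^{a_i}\,dx=K^2\ip{u_v}{\Phi_\varphi}-\sum_i\int(b_i\cdot\varphi)\,\zeta w\cdot\nabla g^{a_i}\,dx,
\]
where
\[
\Phi_\varphi=TK^{-2}\sum_i\big(a_i\,L_{-\vs}h_i+a_i'\,h_i\big).
\]
We have $\|\varphi\|_{H^2}\le CK^2$, $\|\varphi\|_\infty\le CK$ and $\|\varphi\|_{C^2}\le CK^3$. Hence $\|\Phi_\varphi\|_Q\le C$ and $\|\Phi_\varphi\|_\infty\le CK$, and
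\begin{equation}\label{eq:absorb}
\int\zeta w\cdot\varphi\,dx\le K^2\ip{u_v}{\Phi_\varphi}+\Big(\frac18+CK\sum_i\|\nabla g^{a_i}\|\Big)\|\zeta w\| .
\end{equation}

The fields $\varphi$ form the unit sphere of a space of dimension at most $CK^2$. Let $\mathcal N$ be a $\frac12$-net of this sphere with at most $e^{CK^2}$ points, so that $\|P_K(\zeta w)\|\le2\max_{\varphi\in\mathcal N}\int\zeta w\cdot\varphi$. Put $\mathcal F_K=\{\Gamma\}\cup\{\Phi_\varphi:\varphi\in\mathcal N\}$, with $\Gamma$ from Lemma~\ref{lem:sphere}. The hypotheses on $v$ give $\|\nabla g^{a_i}\|\le C\eps^{1/2}$, so the bracket in \eqref{eq:absorb} is at most $1/4$ if $c_0$ is small. Therefore $\|P_K(\zeta w)\|\le2K^2\eps+\frac12\|\zeta w\|$, and the claim follows.
\end{proof}

\subsection{Recovery of the Stream Function in Measure}

We first record a consequence of the Calder\'on--Zygmund theorem.

\begin{Lem}\label{lem:CZ}
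Let $D_1\Subset D_2$ be concentric discs and $h\in L^1(D_2)$. Suppose that $\nabla h=\dv\mathcal M$ in $D_2$, where $\mathcal M$ is a compactly supported matrix-valued measure of total variation $\delta$. Then there is $c\in\R$ with $\int_{D_1}\min\{1,|h-c|\}\le C\delta^{1/2}$, where $C$ depends only on the discs.
\end{Lem}

\begin{proof}
It suffices to show that
\begin{equation}\label{eq:weak}
\big|\{(y,y')\in D_1\times D_1:|h(y)-h(y')|>\lambda\}\big|\le C\delta/\lambda,\qquad\lambda>0,
\end{equation}
since we can then take $\lambda=\delta^{1/2}$ and $c=h(y')$ for a suitable $y'$. By mollifying, shrinking $D_2$ slightly and using Fatou's lemma, we may assume that $h$ and $\mathcal M$ are smooth.

Put $h_1=\Delta^{-1}\dv\dv\mathcal M$ on $\R^2$. The weak $(1,1)$ bound for singular integrals \cite[Chapter II]{Ste} gives $|\{|h_1|>\lambda\}|\le C\delta/\lambda$. The function $h-h_1$ is harmonic in $D_2$. So on $D_1$ its gradient equals $(\dv\mathcal M-\nabla h_1)*\varphi$ for a fixed radial bump function $\varphi$. This is bounded by $C\delta(\|\nabla\varphi\|_\infty+\|\nabla^3\Delta^{-1}\varphi\|_\infty)$. Hence $h-h_1$ varies by at most $C\delta$ on $D_1$, and \eqref{eq:weak} follows.
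\end{proof}

\begin{Prop}\label{prop:measure}
If $v_n\in H$ and $d(v_n)\to0$, then $\osc_{U_0}(v_n)\to0$ for every component $U_0$ of $U$.
\end{Prop}

\begin{proof}
Let $\chi_n=\psi_{v_n}-\psi_\star$. We show that each $x_0\in U$ has a neighborhood $O$ on which $\chi_n-c_n\to0$ in measure, for some constants $c_n$. The constants for two overlapping neighborhoods differ by $o(1)$, so the proposition then follows by connectedness.

\emph{Step 1: coordinates.} Choose $a_1,a_2$ and $r_0$ so that $F=(f_\star^{a_1},f_\star^{a_2})$ is a diffeomorphism near the closed disc $\overline B(x_0,r_0)$, with Jacobian $J>0$. Choose discs $D_1\Subset D_2\Subset F(B(x_0,r_0/2))$ centered at $F(x_0)$, and let $O=B(x_0,r_0)\cap F^{-1}(D_1)$. Since $O$ does not depend on the sequence, we may pass to subsequences in proving that $\osc_O(v_n)\to0$.

Put $F_n=(f_{v_n}^{a_1},f_{v_n}^{a_2})$. By Lemma~\ref{lem:sphere}, $F_n\to F$ in $H^1$, so the Jacobians satisfy $J_n\to J$ in $L^1$. Along a subsequence, $F_n\to F$ almost everywhere, and also in $H^1$ of almost every circle about $x_0$. Fix $B=B(x_0,r)$ with $r_0/2<r<r_0$ such that $F_n\to F$ uniformly on $\partial B$. For large $n$, the set $F_n(\partial B)$ misses $\overline{D_2}$, and $F_n|_B$ has degree $1$ at each point of $D_2$.

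\emph{Step 2: the equation in these coordinates.} For regular values $y\in D_2$ define
\[
h_n(y)=\sum_{x\in B,\ F_n(x)=y}\chi_n(x)\operatorname{sgn}J_n(x).
\]
By the area formula, $h_n\in L^1(D_2)$. The first identity in \eqref{eq:id} reads
\[
\nabla^\perp\chi_n\cdot\nabla F_n^i=\dv\omega_n^i,\qquad
\omega_n^i=\kappa\nabla g_n^{a_i}-\vs g_n^{a_i}+\nabla\Delta^{-1}g_n^{a_i'},
\]
and $\omega_n^i\to0$ in $L^2$. For $G\in C_c^\infty(D_2)$, the function $G\circ F_n$ vanishes near $\partial B$. Multiply by it, integrate by parts over $B$, and apply the area formula. This gives
\[
\int h_n\,\partial_2G\,dy=-\int_B\omega_n^1\cdot\nabla(G\circ F_n)\,dx,\qquad
\int h_n\,\partial_1G\,dy=\int_B\omega_n^2\cdot\nabla(G\circ F_n)\,dx .
\]
Thus $\nabla h_n=\dv\mathcal M_n$ in $D_2$, where the entries of $\mathcal M_n$ are the push-forwards under $F_n$ of the measures $\pm\mathbf 1_B\,\omega_n^i\cdot\nabla F_n^k\,dx$. Their total variations are at most $\|\omega_n^i\|\,\|\nabla F_n^k\|$, which tends to $0$. By Lemma~\ref{lem:CZ}, there are $c_n$ such that $h_n-c_n\to0$ in measure on $D_1$.

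\emph{Step 3: return to $\chi_n$.} Let $k_n(y)\ge1$ be the number of preimages in $B$ of $y\in D_1$. Then
\[
\int_{D_1}k_n\,dy=\int_B\mathbf 1_{D_1}(F_n)|J_n|\,dx\to\int_B\mathbf 1_{D_1}(F)J\,dx=|D_1|,
\]
so $k_n\to1$ in $L^1(D_1)$. Fix $\lambda>0$. Let $E_n$ be the set of $y\in D_1$ that are critical values, or have $k_n(y)\ge2$, or have $|h_n(y)-c_n|>\lambda$. Then $|E_n|\to0$, and hence
\[
\int_{B\cap F_n^{-1}(E_n)}|J_n|\,dx=\int_{E_n}k_n\,dy\to0 .
\]
Since $J_n\to J$ in $L^1$ and $J$ is bounded below on $B$, we get $|B\cap F_n^{-1}(E_n)|\to0$. So $F_n(x)\in D_1\setminus E_n$ for all $x\in O$ outside a set of measure $o(1)$. Such an $x$ is the only preimage of $F_n(x)$ in $B$, and $J_n(x)>0$ because the degree is $1$. Therefore $|\chi_n(x)-c_n|=|h_n(F_n(x))-c_n|\le\lambda$.
\end{proof}

\section{Identification of the Scalar Field and Its Linear Functionals}\label{sec:scalar}

We now show that the posterior learns the quantities used in Section~\ref{sec:inverse}. The argument uses only the uniform bound on $u_v$. In particular it needs no compactness of the set of flows.

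\begin{Lem}[Testing]\label{lem:test}
Let $\eps_N\in(0,1]$ and $\rho_N=\sqrt N\eps_N$, with $\rho_N^2/\log N\to\infty$. Let $A\ge1$. Suppose that, for all large $N$,
\begin{equation}\label{eq:mass}
\mu_0(d(v)\le A\eps_N)\ge e^{-A\rho_N^2},
\end{equation}
and that $\mathcal F^N$ is a family of at most $e^{A\rho_N^2}$ functions with $\|\Phi\|_Q\le A$ and $\|\Phi\|_\infty\le A/\eps_N$. For $M\ge1$ put
\[
\mathcal A_N=\big\{v\in H: d(v)^2>M\eps_N\ \text{ or }\ \ip{u_v}{\Phi}>M\eps_N\text{ for some }\Phi\in\mathcal F^N\big\}.
\]
There is $M$, depending only on $A$, $\sigma$ and the design, such that for any Borel sets $\mathcal B_N$ with $\mu_0(\mathcal B_N)\le e^{-M\rho_N^2}$, almost surely
\[
\mu^N(\mathcal A_N\cup\mathcal B_N)\le e^{-\rho_N^2}\qquad\text{for all large }N.
\]
\end{Lem}

\begin{proof}
We first bound $Z_N$ from below. Let $\pi$ be $\mu_0$ conditioned on $\{d\le A\eps_N\}$, and let
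\[
W_j=\int\Big(\tfrac12|u_v(X_j)|^2-\eta_j\cdot u_v(X_j)\Big)\pi(dv).
\]
Jensen's inequality gives $Z_N\ge\exp(-A\rho_N^2-\sigma^{-2}\sum_jW_j)$. Integrating out $\eta_j$ and using the uniform bound on $u_v$,
\[
\E e^{W_j}\le\E\exp\Big(\frac{1+\sigma^2}2\int|u_v(X_j)|^2\pi(dv)\Big)\le1+CA^2\eps_N^2 .
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely $Z_N\ge e^{-C_1\rho_N^2}$ for all large $N$.

Next put $R_j=Y_j-\Theta_\star(X_j)$, and consider the statistics
\[
S_0=\frac1N\sum_{j=1}^N(|R_j|^2-p\sigma^2),\qquad S_\Phi=\frac1N\sum_{j=1}^NR_j\cdot\Phi(X_j),\quad\Phi\in\mathcal F^N.
\]
Under $\Pb_v$ their means are $d(v)^2$ and $\ip{u_v}{\Phi}$. For $q\ge2$, each summand has $q$-th absolute moment at most $q!\,C^q\eps_N^{2-q}$, uniformly in $v$. By Bernstein's inequality, each statistic deviates from its mean by more than $M\eps_N/2$ with $\Pb_v$-probability at most $2e^{-cM\rho_N^2}$.

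Let $\Omega_N$ be the event that all these statistics are at most $M\eps_N/2$. Then $\Pb_\star(\Omega_N^c)\le4e^{(A-cM)\rho_N^2}$, and $\Pb_v(\Omega_N)\le2e^{-cM\rho_N^2}$ for every $v\in\mathcal A_N$. By Fubini's theorem,
\[
\E_\star\Big[\mathbf 1_{\Omega_N}\int_{\mathcal A_N\cup\mathcal B_N}e^{\ell_N}d\mu_0\Big]
=\int_{\mathcal A_N\cup\mathcal B_N}\Pb_v(\Omega_N)\,\mu_0(dv)\le2e^{-cM\rho_N^2}+e^{-M\rho_N^2}.
\]
Take $M$ large. Markov's inequality and the Borel--Cantelli lemma show that almost surely, for all large $N$, the event $\Omega_N$ occurs and $\int_{\mathcal A_N\cup\mathcal B_N}e^{\ell_N}d\mu_0\le e^{-(C_1+1)\rho_N^2}$. Dividing by $Z_N$ finishes the proof.
\end{proof}

\section{Convergence of the Posterior Measures}\label{sec:conv}

We combine the two preceding sections, starting with general priors.

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Fix $\eps\in(0,1]$. By Lemma~\ref{lem:forward}, $\mu_0(d\le\eps)>0$. So Lemma~\ref{lem:test} applies with $\eps_N=\eps$, $A=1$, and $\mathcal F^N$, $\mathcal B_N$ empty. It gives $\mu^N(d^2>M\eps)\to0$ almost surely, with $M$ independent of $\eps$. Letting $\eps\to0$ along a sequence proves the first claim. By Proposition~\ref{prop:measure}, each set $\{\osc_{U_0}>\delta\}$ is contained in $\{d>\delta'\}$ for some $\delta'>0$, which proves the second. The statement on limit points follows from the continuity of $d$ on $H$.
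\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Put $K=N^{1/(2\alpha+6)}$ and
\[
\delta_N=K^{\beta-\alpha}+\|(I-P_K)\vs\|_{H^\beta}+K^{\beta-\alpha-1}\|P_K\vs\|_{H^{\alpha+1}} .
\]
The last two terms tend to zero by dominated convergence. So $\delta_N$ is bounded, and $\delta_N\to0$ if $\beta<\alpha$. Set
\[
\eps_N=\delta_NK^{-\beta-2},\qquad\rho_N=\sqrt N\eps_N=\delta_NK^{\alpha+1-\beta}\ge K .
\]
We use three standard facts about Gaussian measures: Anderson's inequality, the Cameron--Martin bound for shifted symmetric sets, and the concentration of norms \cite[Chapter 2]{GN}.

\emph{Step 1: prior mass.} We claim that, for a suitable $C$, the set
\[
\mathcal K=\{z\in H:\|z\|_{H^{-2}}\le CK^{-\alpha-2},\ \|z\|_H\le C\}
\]
has $\mu_0(\mathcal K)\ge e^{-CK^2}$. The covariance of $\mu_0$ is dominated by a multiple of that of \eqref{eq:KL}, so by Anderson's inequality it suffices to let $z$ be the series \eqref{eq:KL}. Consider the event that $|\xi_k|\le(|k|/K)^{\alpha+3}$ for all $|k|\le K$. It has probability at least $e^{-CK^2}$, because $\sum_{0<|k|\le K}\log(K/|k|)\le CK^2$. On this event $P_Kz$ satisfies both bounds. The remainder $(I-P_K)z$ is independent of $P_Kz$, and by Markov's inequality it satisfies both bounds with probability at least $1/2$. This proves the claim.

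Since $\|P_K\vs\|_{H^{\alpha+1}}\le\rho_N$, the Cameron--Martin bound gives $\mu_0(P_K\vs+\mathcal K)\ge e^{-C\rho_N^2}$. The elements of $P_K\vs+\mathcal K$ are bounded in $H$ and lie within $C\eps_N$ of $\vs$ in $H^{-2}$. So \eqref{eq:fwd} yields \eqref{eq:mass}.

\emph{Step 2: prior tails.} Define the norm
\[
\|v\|_{(K)}=\|P_Kv\|_{H^{\alpha+1}}+K^{\alpha+1-s}\|(I-P_K)v\|_{H^s}.
\]
Since $s<\alpha$, we have $\int\|v\|_{(K)}^2\,\mu_0(dv)\le CK^2\le C\rho_N^2$. Also $\|h\|_{(K)}\le C\|h\|_{H^{\alpha+1}}$ uniformly in $K$. By Gaussian concentration, for each $M$ there is $M'$ such that $\mathcal B_N=\{\|v\|_{(K)}>M'\rho_N\}$ has prior mass at most $e^{-M\rho_N^2}$. Moreover $\|\vs\|_{(K)}\le C\rho_N$, because $s\le\beta$.

\emph{Step 3: conclusion.} We have $K\le\rho_N$ and $K^2\eps_N\to0$. Hence Lemma~\ref{lem:test} applies to the family $\mathcal F_K$ of Proposition~\ref{prop:low}. Almost surely, then, posterior mass tending to one is carried by flows $v=\vs+w$ with
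\begin{equation}\label{eq:good}
d(v)^2\le M\eps_N,\qquad\max_{\Phi\in\mathcal F_K}\ip{u_v}{\Phi}\le M\eps_N,\qquad\|w\|_{(K)}\le C\rho_N .
\end{equation}
For such flows,
\[
\|(I-P_K)(\zeta w)\|_{H^s}\le CK^{s-\alpha-1}\|\zeta P_Kw\|_{H^{\alpha+1}}+\|\zeta(I-P_K)w\|_{H^s}
\le CK^{s-\alpha-1}\rho_N=C\delta_NK^{s-\beta}.
\]
In particular $\|(I-P_K)(\zeta w)\|\le C\delta_NK^{-\beta}$. For large $N$, Proposition~\ref{prop:low} gives $\|\zeta w\|\le C\delta_NK^{-\beta}$. Therefore
\[
\|\zeta w\|_{H^s}\le CK^s\|\zeta w\|+\|(I-P_K)(\zeta w)\|_{H^s}\le C\delta_NK^{s-\beta}.
\]
This is \eqref{eq:rate} with $M_N=C\delta_N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loj}]
Let $\Lambda=1+\|v\|_H$. We first show that
\begin{equation}\label{eq:holder}
\|w\|\le C\Lambda\,d(v)^{c},\qquad c=c(m,\nu)>0 .
\end{equation}
Let $a$ be a rescaled bump of integral one, supported in $(0,\tau)$, in the $l$-th component. By \eqref{eq:smooth}, $\partial_t\Theta_\star\in L^2(Q)$, so $\|f_\star^a-\theta_0^{(l)}\|\le C\tau^{1/2}$. The second identity in \eqref{eq:id} gives
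\[
\|w\cdot\nabla\theta_0^{(l)}\|_{H^{-2}}\le C\Lambda\inf_{0<\tau\le T}\big(\tau^{-3/2}d(v)+\tau^{1/2}\big)\le C\Lambda\,d(v)^{1/4}.
\]
Also $\|w\cdot\nabla\theta_0^{(l)}\|_{H^\gamma}\le C\Lambda$. Interpolation gives $\|w\cdot\nabla\theta_0^{(l)}\|\le C\Lambda d(v)^{c_1}$ with $c_1=c_1(\gamma)>0$. By Cramer's rule, $\int|J_0||w|\le C\Lambda d(v)^{c_1}$. Splitting the torus according to whether $|J_0|\ge r$, and using $\|w\|_\infty\le C\Lambda$, we obtain $\|w\|^2\le C\Lambda^2(r^{-1}d(v)^{c_1}+r^\nu)$. Optimizing in $r$ proves \eqref{eq:holder}.

Now let $\beta>m+2$, and use \eqref{eq:good} with $s=m+2$ and $\zeta=0$. Since $\alpha\le\beta+1$, it gives $\|w\|_{H^{m+2}}\le CK^2$ and $d(v)\le CK^{-\beta/2}$. By \eqref{eq:holder} and interpolation, $\|w\|_{H^{m+1}}\le CK^{2-c\beta/(2m+4)}$. This tends to zero once $\beta>(4m+8)/c$.
\end{proof}

\section{Resolution of the Flow by a Single Experiment}\label{sec:single}

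This section proves Theorem~\ref{thm:single}. We write $v$ for $\vs$, $L=L_v$ and $\theta(t)=e^{tL}\theta_0$. By analyticity in time, $x_0\notin U$ exactly when
\begin{equation}\label{eq:blind}
e\cdot\nabla\theta(t,x_0)=0\quad\text{for some }e\in\R^2\setminus\{0\}\text{ and all }t>0 .
\end{equation}
If $U=\T$, then by compactness finitely many times suffice to span $\R^2$ at every point. By Proposition~\ref{prop:pde}(ii), the pairs $(v,\theta_0)$ with $U=\T$ therefore form an open subset of $\bH^{1+\gamma}\times\dot H^m$.

\subsection{Initial Conditions That Resolve Every Flow}

The idea is that near time $n_j^{-2}$ the $j$-th term of \eqref{eq:lac} dominates a high time derivative of $\theta$, while on that time scale the flow barely affects it.

\begin{proof}[Proof of Theorem~\ref{thm:single}(i)]
Closed balls of $H$ are compact in $\bH^{1+\gamma}$. So, for each $R$, the set of $\theta_0$ with $U=\T$ for all $\|v\|_H\le R$ is open, and the set in the theorem is a $G_\delta$. It remains to show that it contains $\theta_0=P+\eps\theta_0^\sharp$ for every mean-zero trigonometric polynomial $P$ and every $\eps\ne0$.

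Fix $v\in H$. Let $q\ge1$ be the integer with $r:=m+2-2q\in[\frac12,\frac52)$. Multiplication by $v$ is bounded on $H^a$ for $0\le a\le m$. Hence $L^q:H^{m+2}\to H^r$ is bounded, and induction on the power gives
\begin{equation}\label{eq:Lq}
L^q=(\kappa\Delta)^q+\sum_{|\iota|\le2q-1}c_\iota\,\partial^\iota,\qquad c_\iota\in H^r\subset L^4 .
\end{equation}
Fix $\tau>0$. For large $j$ put $n=n_j$, $t=\tau n^{-2}$ and $\mathcal T=n^{-2q}\nabla L^qe^{tL}$. Constants below may depend on $\tau$ and $v$, but not on $j$. From analyticity, \eqref{eq:smooth} and $H^{5/2}\subset C^1$ we get
\begin{equation}\label{eq:T}
\|\mathcal Tg\|_\infty\le Cn^{5/2}\|g\|,\qquad
\|\mathcal Tg\|_\infty\le Cn^{-2q+5/2-r}\|L^qg\|_{H^r}\le Cn^{1/2-m}\|g\|_{H^{m+2}} .
\end{equation}

Let $g$ be one of the four sines in $\phi(n\,\cdot)$, so that $\kappa\Delta g=-\lambda g$ with $\lambda\asymp n^2$. By \eqref{eq:Lq} and Duhamel's formula,
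\[
\|L^qg-(-\lambda)^qg\|_{L^4}\le Cn^{2q-1},\qquad
e^{tL}g-e^{-\lambda t}g=-\int_0^te^{-\lambda t'}e^{(t-t')L}(v\cdot\nabla g)\,dt' .
\]
Applying the second bound in \eqref{eq:smooth} to both error terms, we obtain, uniformly in $x$,
\begin{equation}\label{eq:block}
\mathcal T[\phi(n\,\cdot)](x)=n\,\Psi_\tau(nx)+O(n^{1/2}),\qquad\Psi_\tau:=\nabla(\kappa\Delta)^qe^{\tau\kappa\Delta}\phi .
\end{equation}
The part of $\theta_0$ made up of $P$ and the terms of index below $j$ has $H^{m+2}$ norm $O(n^{2/j})$. The terms of index above $j$ have total $L^2$ norm $O(n^{-j})$. So \eqref{eq:T} and \eqref{eq:block} give
\[
n^{m-3/4}\,\mathcal T\theta_0(x)=\eps\Psi_\tau(nx)+o(1)\qquad\text{as }j\to\infty .
\]

Suppose that \eqref{eq:blind} holds. Differentiating it $q$ times in $t$ gives $e\cdot\mathcal T\theta_0(x_0)=0$. Let $y\in\T$ be a limit point of $(n_jx_0)$. Then $e\cdot\Psi_\tau(y)=0$ for every $\tau>0$. The four modes of $\phi$ decay at different rates, so
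\[
e_1\cos2\pi y_1=e_1\cos4\pi y_1=0,\qquad e_2\cos6\pi y_2=e_2\cos12\pi y_2=0 .
\]
Since $\cos a$ and $\cos2a$ have no common zero, $e=0$. This is a contradiction.
\end{proof}

\subsection{Generic Flows}

We use the Keldysh theorem \cite[Chapter V, Theorem 10.1]{GK}: if $A_0$ is self-adjoint, $A_0^{-1}$ lies in a Schatten class, and $BA_0^{-1}$ is compact, then $A_0+B$ has discrete spectrum and its generalized eigenvectors have dense span. It applies to $L_v$ on $\dot L^2=\dot H^0$. In this subsection scalar functions are complex, and are paired by the bilinear form $\int fg$.

\begin{proof}[Proof of Theorem~\ref{thm:single}(ii)]
Openness was shown above. Let $\mathcal E_R$ be the set of $v\in\bH^\beta$ such that $L_{-v}$ has an eigenfunction $\varphi\in\dot H^2$, with eigenvalue of modulus at most $R$, satisfying $\int\varphi\theta_0=0$. By elliptic regularity and compactness, $\mathcal E_R$ is closed. We show that every flow with $U\neq\T$ lies in some $\mathcal E_R$, and that $\mathcal E_R$ has empty interior. Baire's theorem then gives density.

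\emph{Step 1: reduction to $\mathcal E_R$.} This step is the Hautus test from control theory. Suppose that \eqref{eq:blind} holds. For small $\tau>0$, the functional $h\mapsto e\cdot\nabla(e^{\tau L}h)(x_0)$ is bounded and nonzero on $\dot L^2$. Hence the closed subspace
\[
E=\Big\{g\in\dot L^2:\int g\,\theta(t)=0\text{ for all }t\ge0\Big\}
\]
contains some $g\ne0$. This subspace is invariant under $e^{tL_{-v}}$. Since the resolvent set is connected, it is also invariant under the resolvents and Riesz projections of $L_{-v}$. By the Keldysh theorem for $L_v$, some Riesz projection of $g$ is nonzero. So $E$ contains an eigenfunction of $L_{-v}$, and $v\in\mathcal E_R$ for some $R$.

\emph{Step 2: a smooth family of eigenfunctions.} Suppose that $\mathcal E_R$ contains a nonempty open set. Locally, the Riesz projection for a suitable circle of radius greater than $R$ reduces $L_{-v}$ to a matrix $M(v)$, and the pairing with $\theta_0$ to a row vector $b(v)$. Both are smooth in $v$. Pass to an open subset on which the number of distinct eigenvalues of $M(v)$ is maximal. There they are locally smooth functions $\lambda_i(v)$. The finitely many closed sets on which $\ker(M-\lambda_i)\cap\ker b\ne\{0\}$ cover this subset, so one of them has interior. On a further open subset, that intersection has constant dimension. We obtain smooth maps $v\mapsto\lambda(v)$ and $v\mapsto\varphi(v)\neq0$ on an open set, with
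\[
L_{-v}\varphi(v)=\lambda(v)\varphi(v),\qquad\varphi(v)\in Y:=\Big\{g\in\dot H^2:\int g\theta_0=0\Big\}.
\]

\emph{Step 3: the second variation.} Fix $v$ in this open set. Let $A=L_{-v}-\lambda$, and let $\Pi$ be the Riesz projection of $L_{-v}$ at $\lambda$, so that $A+\Pi$ is invertible. The operator $A:Y\to\dot L^2$ has index $-1$ and nontrivial kernel, so its range has codimension at least two. We may therefore choose $0\neq f\in\dot L^2$ that annihilates both $AY$ and $\varphi$. Then $(L_v-\lambda)f$ is a multiple of $\theta_0$. By elliptic regularity, $f$ and $\varphi$ lie in $H^3\subset C^1$.

Differentiating the eigenvalue equation along the line $v+\tau w$ gives
\[
A\varphi'+w\cdot\nabla\varphi=\lambda'\varphi,\qquad A\varphi''+2w\cdot\nabla\varphi'=\lambda''\varphi+2\lambda'\varphi',
\]
with $\varphi',\varphi''\in Y$. Write $w=\nabla^\perp\chi$ with $\chi\in H^{\beta+1}$ real. The conditions $\lambda'=0$ and $\Pi\varphi'=0$ define a subspace of finite codimension. On this subspace the first equation gives $\varphi'=-(A+\Pi)^{-1}(w\cdot\nabla\varphi)$, and the second gives $\int f\,w\cdot\nabla\varphi'=0$. So the quadratic form
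\[
\mathfrak q(\chi)=\int\dv(\chi\nabla^\perp f)\,(A+\Pi)^{-1}\dv(\chi\nabla^\perp\varphi)
\]
vanishes there. As an operator from $\dot H^{-1}$ to $\dot H^1$, $(A+\Pi)^{-1}$ equals $(\kappa\Delta)^{-1}$ plus a compact operator. Thus $\mathfrak q$ is bounded on real $L^2$ and vanishes on a closed subspace of finite codimension. It follows that $\mathfrak q(\chi_n)\to0$ whenever $\chi_n\to0$ weakly in $L^2$.

Take $\chi_n=a(x)\cos(2\pi nk\cdot x)$, with $a$ smooth and real and $k\in\Z^2\setminus\{0\}$. The compact part contributes $o(1)$, and $\nabla\Delta^{-1}\dv$ has symbol $\xi\otimes\xi/|\xi|^2$. Therefore
\[
0=\lim_{n\to\infty}\mathfrak q(\chi_n)=-\frac1{2\kappa|k|^2}\int a^2\,(k\cdot\nabla^\perp f)(k\cdot\nabla^\perp\varphi)\,dx .
\]
Since $a$ and $k$ are arbitrary, at each point either $\nabla f=0$ or $\nabla\varphi=0$. Now $\lambda\neq0$ by the energy identity, so if $\varphi$ were constant on an open set it would vanish there. Proposition~\ref{prop:pde}(iii), applied to the real and imaginary parts of $e^{\lambda t}\varphi$, rules this out. Hence $\nabla f=0$ on a dense set, and so $f=0$. This is a contradiction.
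\end{proof}

\subsection{Analytic Initial Conditions}

The next argument is in the spirit of work on solutions of the heat equation with stationary level sets \cite{Ale,Sak}.

\begin{proof}[Proof of Theorem~\ref{thm:single}(iii)]
Let $X=\nabla^\perp\theta_0\cdot\nabla$. We first check that $X|\nabla\theta_0|^2\not\equiv0$. Otherwise the unit field $n=\nabla\theta_0/|\nabla\theta_0|$ satisfies $(n\cdot\nabla)n=0$ where it is defined. Then $n(x)^\perp\cdot\nabla\theta_0(x+rn(x))=0$ for small $r$, and by analyticity for all $r\in\R$. If some $n(x)$ had irrational slope, this line would be dense in $\T$ and $\theta_0$ would be constant. So $n$ takes only rational directions and is locally constant. By analyticity, $k^\perp\cdot\nabla\theta_0\equiv0$ for some $k\in\Z^2\setminus\{0\}$, contrary to the hypothesis.

Suppose now that $\T\setminus U$ contains a nonempty open set $O$. There $\nabla^\perp\theta(t')\cdot\nabla\theta(t)=0$ for all $t,t'>0$, and letting $t'\to0$ gives $X\theta(t)=0$. Shrink $O$ so that $X|\nabla\theta_0|^2\neq0$ on $O$, and so that $O$ is a rectangle in smooth coordinates $(z,y)$ with $z=\theta_0$. Then $\theta=F(t,z)$ on $O$, and
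\[
F_t=\kappa|\nabla\theta_0|^2F_{zz}+(L\theta_0)F_z .
\]
The function $|\nabla\theta_0|^2$ is strictly monotone in $y$. Subtracting the equations at two values of $y$ gives $F_{zz}=b(z)F_z$, with $b$ continuous and independent of $t$. So $F_z(t,\cdot)$ is always a multiple of one fixed function. Since $F_z\to1$ in $L^2$ as $t\to0$, that function is constant. Hence
\[
\theta=c(t)\theta_0+c_0(t)\quad\text{on }O,\qquad c(0+)=1,\quad c_0(0+)=0 .
\]

The equation becomes $c'\theta_0+c_0'=c\,L\theta_0$ on $O$. Taking a time with $c\neq0$ shows that $L\theta_0=-\lambda\theta_0+\lambda_0$ on $O$ for some constants $\lambda,\lambda_0$. It follows that $c'=-\lambda c$ and $c_0'=\lambda_0c$. The function $h=\partial_t\theta+\lambda\theta-\lambda_0$ solves $\partial_th=Lh$ on $Q$. On $O$ it equals $\lambda_0c+\lambda c_0-\lambda_0$, which has zero time derivative and tends to $0$ as $t\to0$. By Proposition~\ref{prop:pde}(iii), $h\equiv0$. Taking means gives $\lambda_0=0$. Thus $\theta(t)=e^{-\lambda t}\theta_0$, so $\theta_0$ is an eigenfunction, and the formula for $\mathcal Z$ follows.
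\end{proof}

\section{Sharpness of the Results}\label{sec:sharp}

The lower bound is a standard many-hypotheses argument, based on the gain of two derivatives in \eqref{eq:fwd}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Let $K=N^{1/(2\beta+6)}$, and fix a nonzero $b\in C_c^\infty(\R^2)$. In a square on which $|\zeta|$ is bounded below, place $J\asymp K^2$ disjointly supported fields $z_i=K^{-\beta}(\Delta\nabla^\perp b)(K(x-x_i))$. For $\omega\in\{-1,0,1\}^J$ put $z_\omega=c_0\sum_i\omega_iz_i$. By scaling and interpolation, $\|z_\omega\|_{H^a}\le Cc_0K^{a-\beta}$ for $-2\le a\le\beta$.

By the Varshamov--Gilbert lemma, there are at least $2^{J/8}$ vectors in $\{0,1\}^J$ with pairwise Hamming distances at least $J/8$. For two of them, the difference $w=z_\omega-z_{\omega'}$ satisfies $\|\zeta w\|\ge cc_0K^{-\beta}$ and $\|\zeta w\|_{H^{-2}}\le Cc_0K^{-\beta-2}$. Interpolation then forces $\|\zeta w\|_{H^s}\ge cc_0K^{s-\beta}$.

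For small $c_0$, the flows $\vs+z_\omega$ lie in the given ball. The Kullback--Leibler divergence between the laws of $N$ observations under $v$ and $v'$ is $N\|\Theta_v-\Theta_{v'}\|_Q^2/(2\sigma^2)$. For our flows, \eqref{eq:fwd} bounds this by $Cc_0^2NK^{-2\beta-4}\le Cc_0^2J$. Fano's inequality \cite[Chapter 2]{Tsy} gives the claim when $c_0$ is small.
\end{proof}

The counterexample rests on the fact that a small vortex is almost invisible, whatever its strength.

\begin{Lem}[Small vortices]\label{lem:vortex}
If $\mathcal K\subset H$ is compact, then
\[
\sup\big\{|d(y+z)-d(y)|:y\in\mathcal K,\ z\in H,\ \supp z\subset B(0,r)\big\}\to0\qquad\text{as }r\to0 .
\]
\end{Lem}

\begin{proof}
It suffices to show that $\Theta_{y_n+z_n}\to\Theta_y$ in $L^2(Q)$ when $y_n\to y$ in $H$ and the supports of the $z_n$ shrink to the origin. These solutions are bounded in $L^2(0,T;H^1)$. Any weak limit satisfies the weak form of \eqref{eq:ad} with flow $y$, including the initial condition, for test functions that vanish near $x=0$. Such functions are dense in $H^1(\T)$, so by uniqueness the limit is $\Theta_y$. With $\vartheta=T-t$, the left side of \eqref{eq:sphere} is the square of a Hilbert norm that dominates $\|\cdot\|_Q$. It takes the same value on all these solutions, so the convergence is strong.
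\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
We use a category argument, an idea that goes back to Freedman \cite{Fre}. Let $V=\bH^\beta$ and $\mathcal B_j=\{v\in V:\|v\|_{H^{-j}}\le j\}$ for integers $j\ge1$. Recall that $d$ vanishes only at $\vs$.

\emph{Step 1.} Let $E\subset V$ be a finite-dimensional subspace with $\vs\notin E$, and fix $j$. We find $e\in V$ such that
\begin{equation}\label{eq:far}
d(e)<\min\{d(v):v\in(E+\R e)\cap\mathcal B_j\}.
\end{equation}
Take $e=\vs+Az$, where $z\in V$ is nonzero and supported in $B(0,r)$, and $r$ and $A>0$ are to be chosen. Consider $v=y+ce\in\mathcal B_j$ with $y\in E$. Finitely many smooth test fields vanishing near the origin separate the points of $E+\R\vs$, and for small $r$ they annihilate $z$. Hence $\|y+c\vs\|_H\le C_2$, with $C_2$ independent of $r$, $z$ and $A$. It follows that $|c|A\|z\|_{H^{-j}}\le j+C_2$.

The compact set
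\[
\mathcal K=\{y+c\vs:y\in E,\ |c|\le\tfrac12,\ \|y+c\vs\|_H\le C_2\}
\]
does not contain $\vs$. So $d\ge3\delta$ on $\mathcal K$ for some $\delta>0$. Choose $r$ so that the supremum in Lemma~\ref{lem:vortex}, for $\mathcal K\cup\{\vs\}$, is at most $\delta$. Then fix $z$, and take $A$ large enough to force $|c|\le\frac12$. Now $d(v)\ge2\delta$ and $d(e)\le\delta$, which proves \eqref{eq:far}.

\emph{Step 2.} The nonnegative trace-class operators $\mathcal C$ on $V$ form a complete metric space in the trace norm, and $\mathcal C\mapsto N(0,\mathcal C)$ is weakly continuous. Let $\mu^N_{\mathcal C}$ be the posterior for the prior $N(0,\mathcal C)$, and put
\[
\mathcal G_j=\{\mathcal C:\E\,\mu^N_{\mathcal C}(\mathcal B_j)<2^{-j}\text{ for some }N\ge j\}.
\]
For fixed data, $e^{\ell_N}$ is bounded, continuous and positive on $V$. As $\mathcal B_j$ is closed, $\mu^N_{\mathcal C}(\mathcal B_j)$ is upper semicontinuous in $\mathcal C$. By Fatou's lemma so is its expectation, and $\mathcal G_j$ is open.

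To see that $\mathcal G_j$ is dense, note that the finite-rank $\mathcal C$ whose range $E$ omits $\vs$ are dense, because $\vs\neq0$. For such a $\mathcal C$, take $e$ from Step 1 and put $\mathcal C'=\mathcal C+\tau e\otimes e$, with $\tau>0$ arbitrarily small. The corresponding prior has support $E+\R e$. By the uniform law of large numbers \cite[Proposition 5.1]{BGK}, almost surely $\ell_N/N\to-d^2/(2\sigma^2)$ uniformly on compact subsets of this space. Comparing $\mathcal B_j$ with a small neighborhood of $e$, we see from \eqref{eq:far} that $\mu^N_{\mathcal C'}(\mathcal B_j)\to0$ almost surely. So $\mathcal C'\in\mathcal G_j$.

Finally, for each nonempty $O$ in a countable base of $V$, the set of $\mathcal C$ with $N(0,\mathcal C)(O)>0$ is open. It is dense because it contains all injective $\mathcal C$. By Baire's theorem, some $\mathcal C$ lies in all of these sets and in every $\mathcal G_j$. The prior $N(0,\mathcal C)$ has full support, and there are $N_j\ge j$ with $\sum_j\E\,\mu_{\mathcal C}^{N_j}(\mathcal B_j)<\infty$. Hence $\mu_{\mathcal C}^{N_j}(\mathcal B_j)\to0$ almost surely. Each set $\{v\in V:\|v\|_{H^s}\le R\}$ lies in $\mathcal B_j$ for all large $j$, and the proof is complete.
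\end{proof}

\appendix

\section{Estimates for the Solution Map}\label{sec:app}

\begin{proof}[Proof of Proposition~\ref{prop:pde}]
Part (i) consists of the maximum principle and the identities obtained by testing \eqref{eq:ad} with $1$ and with $\theta$. Part (iii) is unique continuation for parabolic equations with bounded lower-order coefficients \cite{SS}.

For (ii), multiplication by $v$ is bounded on $H^s$ for $0\le s\le1+\gamma$. So $\|v\cdot\nabla g\|_{H^s}\le C\|g\|_{H^{s+1}}$, and $L_v$ is a lower-order perturbation of the sectorial operator $\kappa\Delta$ \cite[Chapter 1]{Hen}. This gives analyticity. The first bound in \eqref{eq:smooth} follows by interpolation and the semigroup property. For the second, Duhamel's formula and the heat kernel bounds give
\[
\|\nabla e^{tL_v}g\|_\infty\le Ct^{-3/4}\|g\|_{L^4}+C\|v\|_\infty\int_0^t(t-t')^{-1/2}\|\nabla e^{t'L_v}g\|_\infty\,dt',
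\]
and the singular Gr\"onwall inequality \cite[Lemma 7.1.1]{Hen} applies. Continuity of $\theta(t)$ in $(v,\theta_0)$ holds in $L^2$ by (i) and \eqref{eq:L2} below. It then holds in $C^1$, by interpolation with the $H^3$ bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forward}]
We may take $p=1$. Put $w=v-v'$, $\theta=\theta_{v'}$ and $u=\theta_v-\theta$, so that $\partial_tu-L_vu=-w\cdot\nabla\theta$ and $u(0)=0$. Testing with $u$ gives $\frac12\frac d{dt}\|u\|^2+\kappa\|\nabla u\|^2=\int\theta\,w\cdot\nabla u$. Therefore
\begin{equation}\label{eq:L2}
\|u(t)\|^2\le\frac t{2\kappa}\|\theta_0\|_\infty^2\|w\|^2,
\end{equation}
which proves the first claim.

For \eqref{eq:fwd}, let $h$ solve $-\partial_th-L_{-v}h=u$ with $h(T)=0$. Testing with $h-\Delta h$ and using Gr\"onwall's inequality bounds $h$ by $C_R\|u\|_Q$ in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$. By interpolation, the same bound holds in $L^{4/\gamma}(0,T;H^{1+\gamma/2})$, and hence in $L^{4/\gamma}(0,T;L^\infty)$. By duality and the product estimate in $H^2$,
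\[
T\|u\|_Q^2=-\int_0^T\!\!\int h\,w\cdot\nabla\theta\,dx\,dt
\le C\|w\|_{H^{-2}}\int_0^T\big(\|h\|_{H^2}\|\nabla\theta\|_\infty+\|h\|_\infty\|\theta\|_{H^3}\big)dt .
\]
By \eqref{eq:smooth}, $\|\nabla\theta\|_\infty\le C\|\theta\|_{H^{2+\gamma/2}}\le C_Rt^{-1/2+\gamma/4}$, which lies in $L^2(0,T)$. Likewise $\|\theta\|_{H^3}\le C_Rt^{-1+\gamma/2}$, which lies in $L^{4/(4-\gamma)}(0,T)$. H\"older's inequality now gives $\|u\|_Q^2\le C_R\|w\|_{H^{-2}}\|u\|_Q$.
\end{proof}

\end{document}
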